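\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\newtheorem{teo}{Theorem}[section]
\newtheorem{prop}[teo]{Proposition}
\newtheorem{defin}[teo]{Definition}
\newtheorem{coro}[teo]{Corollary}
\newtheorem{lemma}[teo]{Lemma}
\newtheorem*{key}{Keywords}
\theoremstyle{definition}
\newtheorem{rem}[teo]{Remark}
\numberwithin{equation}{section}
\def\R{\mathbb{R}}
\def\Hh{\mathscr{H}}
\def\Rc{\mathcal{R}}
\def\Dc{\mathcal{D}}
\def\eps{\varepsilon}
\def\tN{\widetilde N}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\dive}{div}

\title{\sc The nodal set of segregated critical configurations with singular lower order terms: the sharp range}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider vectors of non negative functions with disjoint supports which obey a weak reflection law and satisfy $|\Delta u_i|\le Vu_i+W|\nabla u_i|$ where they are positive. For bounded $V$ and $W=0$, Tavares and Terracini proved that the nodal set is a $C^{1,\alpha}$ hypersurface outside a set of codimension two. We prove this for all $V\in L^p$ and $W\in L^q$ with $p>n/2$ and $q>n$, with the optimal exponent $\alpha$, and we show that it fails for $p=n/2$ and for $q=n$. Moreover, the singular set is $(n-2)$-rectifiable and has locally finite Minkowski content. The main step is a strong unique continuation theorem. It rests on a Carleman estimate whose weight is built from the coefficients by optimal transport, and whose proof uses no Fourier analysis.
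\end{abstract}

\begin{key}
Segregated Configurations, Free Boundaries, Singular Potentials, Unique Continuation, Optimal Transport.
\end{key}

\section{Introduction}

\subsection{Statement of the results}

Let $\Omega\subset\R^n$, $n\ge2$, be open and connected. A segregated configuration is a vector $U=(u_1,\dots,u_h)$ of non negative functions with $u_iu_j\equiv0$ for $i\ne j$. Its nodal set is $\Gamma_U=\{U=0\}$. Tavares and Terracini \cite{TT} described this set when $U$ is Lipschitz, obeys a weak reflection law, and $|\Delta u_i|\le Cu_i$ in $\{u_i>0\}$. We determine exactly for which Lebesgue classes of lower order coefficients their description holds.

Given $0<\alpha<1$, set
\begin{equation}\label{pq}
p=\frac{n}{2-\alpha},\qquad q=\frac{n}{1-\alpha},
\end{equation}
and let $p',q'$ be the conjugate exponents. As $\alpha\downarrow0$, $p$ and $q$ decrease to $n/2$ and $n$. Our hypotheses are local, so they cover every pair of exponents above these two values.

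\begin{teo}\label{main}
Let $U\not\equiv0$ be a segregated configuration with components in $C(\Omega)\cap H^1_{\rm loc}(\Omega)$. Assume the following.
\begin{itemize}
\item[(H1)] $-\Delta u_i=f_i$ in $\{u_i>0\}$, where the $f_i$ are measurable and
\[
|f_i|\le Vu_i+W|\nabla u_i|,\qquad V\in L^p_{\rm loc}(\Omega),\quad W\in L^q_{\rm loc}(\Omega).
\]
\item[(H2)] Locally in $\Omega$, $|U|\le C\dist(\cdot,\Gamma_U)^\beta$ for some $\beta\in(\frac2{q+1},1]$. If $n=2$, also $\nabla U\in L^{p'}_{\rm loc}$.
\item[(H3)] (Weak reflection law.) For every $x_0\in\Omega$ and a.e. $r<\dist(x_0,\partial\Omega)$,
\[
\frac{d}{dr}\Big(\frac1{r^{n-2}}\int_{B_r(x_0)}|\nabla U|^2\Big)=\frac2{r^{n-2}}\int_{\partial B_r(x_0)}(\partial_\nu U)^2+\frac2{r^{n-1}}\int_{B_r(x_0)}\sum_if_i\,\nabla u_i\cdot(x-x_0).
\]
\end{itemize}
Then $U$ does not vanish to infinite order at any point, $|U|\le C\dist(\cdot,\Gamma_U)$ locally, and $\Gamma_U$ has locally finite $\Hh^{n-1}$ measure. Moreover $\Gamma_U$ is the disjoint union of a relatively open set $\Sigma_U$ and a set $S_U$ such that:
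\begin{itemize}
\item $\Sigma_U$ is a hypersurface of class $C^{1,\alpha}$. At each $x_0\in\Sigma_U$, with unit normal $\nu$, there is $\varkappa>0$ such that
\begin{equation}\label{refl}
|U(x)|=\varkappa\,|\nu\cdot(x-x_0)|+O(|x-x_0|^{1+\alpha}).
\end{equation}
If $V\in L^q_{\rm loc}$, then also $|\nabla U(x)|\to\varkappa$ as $x\to x_0$ from either side.
\item $S_U$ is countably $(n-2)$-rectifiable. For compact $K\subset\Omega$ and $0<\rho<1$, the $\rho$-neighbourhood of $S_U\cap K$ has volume at most $C\rho^2$, with $C$ independent of $\rho$. In particular $\Hh^{n-2}(S_U\cap K)<\infty$.
\item If $n=2$, then $S_U$ is locally finite, and near each of its points $\Gamma_U$ consists of finitely many arcs meeting at equal angles.
\end{itemize}
\end{teo}

Proposition \ref{reduction} shows that (H1) and (H2) make the last integral in (H3) absolutely convergent. Neither the range of exponents nor the value of $\alpha$ can be improved.

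\begin{teo}\label{sharp}
Let $0\le\alpha<1$ and let $p,q$ be given by \eqref{pq}. There is a Lipschitz segregated configuration $U=(u_1,u_2)$ in $B_1$ which satisfies (H3), and satisfies (H1) both with $W=0$ and with $V=0$, and which has the following property. There is $K\subset\Gamma_U$ with $\Hh^{n-1}(K)>0$ such that near no point of $K$ is $\Gamma_U$ a $C^{1,\alpha'}$ hypersurface for any $\alpha'>\alpha$. If $\alpha=0$ and $n\ge3$, one can replace $C^{1,\alpha'}$ by $C^1$.
\end{teo}

\noindent\textbf{Notations.} We write $T_v=|\nabla v|^2\,\mathrm{Id}-2\nabla v\otimes\nabla v$, so that $\dive T_v=-2\Delta v\,\nabla v$ for smooth $v$. A \emph{radial field} is a smooth compactly supported field $\eta(|y-x|)(y-x)$, with arbitrary centre $x$. A function $v$ \emph{vanishes to infinite order} at $x$ if $\int_{B_r(x)}v^2=O(r^m)$ for every $m$. Otherwise $x$ has \emph{finite order}.

\begin{rem}
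(a) Under the assumptions of \cite[Theorem 1.1]{TT}, (H1)--(H3) hold for every $\alpha<1$, so that theorem is a special case of Theorem \ref{main}. Even for bounded coefficients the hypotheses are weaker here. Taking $\alpha$ close to $1$ and using Lemma \ref{basic}, one sees that H\"older continuity with a single exponent suffices. In \cite{NTTV,TT} all exponents below $1$ are required.

(b) The regularity theory for minimizers goes back to Gromov and Schoen \cite{GS} and Caffarelli and Lin \cite{CL}. After \cite{TT}, Soave and Terracini \cite{ST} showed that singular points have frequency at least $3/2$. Alper \cite{Al} proved rectifiability and the Minkowski bound for optimal partitions and harmonic maps into trees (see also \cite{De}). Ognibene and Velichkov \cite{OV} described the interface near triple junctions. These works treat bounded coefficients. We know of no earlier unique continuation theorem for segregated configurations in the full range $p>n/2$, $q>n$.

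(c) For a single linear equation, unique continuation is known up to the critical exponents, by the theorems of Jerison and Kenig \cite{JK}, Wolff \cite{Wo}, and Koch and Tataru \cite{KT}. Singular sets of linear equations with rough coefficients are estimated in \cite{HJ,WZ}. Theorem \ref{sharp} concerns regularity only: we do not decide whether unique continuation for segregated configurations persists at $p=n/2$, $q=n$.
\end{rem}

\subsection{Motivations and heuristic considerations}

A Coulomb potential in $\R^3$ lies in $L^p_{\rm loc}$ only for $p<3$, and with a general potential in $L^p$, $p<n$, solutions are not Lipschitz. Optimal partitions for such Schr\"odinger operators are therefore outside the existing theory.

With coefficients this rough, the errors in Almgren's monotonicity formula can be controlled only at points already known to have finite order. The problem is to exclude the other points. The linear theorems in (c) do not apply. Around the triple junction of $r^{3/2}|\cos(3\theta/2)|$ there is no way of giving signs to the components so as to obtain a solution of one equation, and those theorems rely on $L^p$ estimates of Fourier restriction type for single-valued functions. The reflection law only gives the right to multiply the equation by a first order expression and integrate by parts.

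This is enough for $L^2$ Carleman estimates, and it leaves the weight free. Adding a convex function $L$ to the weight produces a gain $\int\nabla^2L(\nabla w,\nabla w)$. If $|\nabla L|\le R$, the total Monge--Amp\`ere mass of $L$ is of order $R^n$, and we distribute it according to the $q$-th power of the drift. The affine invariance of the Sobolev inequality then shows that the gain absorbs the drift, however eccentric $\nabla^2L$ is.

Adapting the weight to the problem at hand is an idea of Wolff \cite{Wo}, developed in \cite{KT}. Our Lemma \ref{weight} takes the place of both Wolff's lemma on measures and the restriction estimates. It uses the self-concordance of logarithmic Laplace transforms, as in \cite{BE}. Proving strong unique continuation by first upgrading infinite order vanishing to exponential vanishing follows H\"ormander \cite{Ho}. The treatment of regular points follows \cite{TT}. The measure estimates use the method of Naber and Valtorta \cite{NV}, adapted to frequency functions in \cite{DMSV,Al}.

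In Section 2 we remove the potential and derive the basic identities. Section 3 contains growth estimates and the blowup analysis at points of finite order. Section 4 treats the regular points. Unique continuation is proved in Section 5 and the measure estimates in Section 6. Section 7 completes the proofs of the two theorems, and Section 8 gives an application.

\section{Preliminaries}

We use freely the standard theory of $\Delta+B\cdot\nabla$ with $B\in L^q$: the maximum principle, local bounds for subsolutions, Harnack's inequality, and interior estimates in $W^{2,q}\subset C^{1,\alpha}$. We write $\Gamma=\{v=0\}$ for the function $v$ under consideration.

\begin{lemma}\label{basic}
Let $0\le v\in C(B_1)\cap H^1(B_1)$ solve $\Delta v+B\cdot\nabla v=0$ in $\{v>0\}$, with $\|B\|_{L^q}\le1$. Then $\Delta v+B\cdot\nabla v$ is a non negative measure supported on $\Gamma$, and for all $t>0$
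\begin{equation}\label{flux}
\sup_{B_{1/2}}v+\|\nabla v\|_{L^2(B_{1/2})}+\frac1t\int_{B_{1/2}\cap\{v<t\}}|\nabla v|^2\le C\|v\|_{L^2(B_1)}.
\end{equation}
If moreover $v\le\min\{1,\dist(\cdot,\Gamma)\}^\beta$, then $|\nabla v^{1/\beta}|\le C$ in $B_{1/2}$, and $\|\nabla v\|_{L^{2+s}(B_{1/2})}\le C_s$ whenever $s\ge0$ and $s(1-\beta)<\beta$. For $\beta>2/(q+1)$ this includes $2+s=2q'$.
\end{lemma}

\begin{proof}
Let $\Phi$ be piecewise linear with $\Phi(0)=0$, and let $\eta$ be a Lipschitz cut-off. Testing with $\eta\,\Phi((v-\delta)^+)$ and letting $\delta\to0$ gives
\begin{equation}\label{outer}
\int\eta\,\Phi'(v)|\nabla v|^2=\int\Phi(v)\,(\eta B-\nabla\eta)\cdot\nabla v .
\end{equation}
Take $\Phi(v)=\min\{v/t,1\}$. Letting $t\to0$ shows that $v$ is a subsolution, which bounds the first two terms in \eqref{flux}. Keeping $t$ fixed bounds the third.

Harnack's inequality and the gradient estimate give
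\[
|\nabla v|\le Cv/\min\{1,\dist(\cdot,\Gamma)\}\le Cv^{1-1/\beta}\quad\text{in }B_{1/2}\setminus\Gamma .
\]
By \eqref{flux}, the integral of $|\nabla v|^{2+s}$ over $B_{1/2}\cap\{t/2\le v<t\}$ is at most $Ct^{1-s(1/\beta-1)}$. Sum over dyadic $t\le2$.
\end{proof}

\begin{defin}
The class $\Rc_\eps$, on a ball or on $\R^n$, consists of the continuous functions $0\le v\in H^1_{\rm loc}$ with $v\le C\dist(\cdot,\Gamma)^\beta$ locally, for which there are $a,B,b$ such that
\[
\tfrac12\le a\le2,\qquad |B|+|\nabla a|\le b,\qquad\|b\|_{L^q}\le\eps,\qquad \Delta v+B\cdot\nabla v=0\ \text{ in }\{v>0\},
\]
\begin{equation}\label{law}
\Big|\int a\,T_v:DY\Big|\le\int b\,|\nabla v|^2|Y|\qquad\text{for every radial field }Y.
\end{equation}
\end{defin}

If $v\in\Rc_\eps$, then $cv(x+r\,\cdot)\in\Rc_{\eps r^\alpha}$ for $c,r>0$.

\begin{prop}\label{reduction}
Assume (H1) and (H2). Then $\nabla U\in L^{2q'}_{\rm loc}\cap L^{p'}_{\rm loc}$. Assume also (H3) and let $\eps>0$. After dilating a small ball around any given point, we have $|U|=\varphi v$ with $0<\varphi\in W^{2,p}$ and $v\in\Rc_\eps$.
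\end{prop}

\begin{proof}
Let $u=|U|=\sum u_i$ and $f=\sum f_i$. Then $\nabla u\otimes\nabla u=\sum\nabla u_i\otimes\nabla u_i$ and $f\nabla u=\sum f_i\nabla u_i$ a.e. We can write $f=V_0u+W_0\cdot\nabla u$ with $|V_0|\le V$ and $|W_0|\le W$. After the dilation, $\|V_0\|_{L^p}+\|W_0\|_{L^q}$ is as small as we wish. Since $W^{2,p}\subset W^{1,q}\subset C^{0,\alpha}$ and $q\ge2p$, a Neumann series gives a solution of
\[
\Delta\varphi+W_0\cdot\nabla\varphi+V_0\varphi=0
\]
which is close to $1$ in $W^{2,p}$. In $\{u>0\}$ we have $u\in W^{2,p}_{\rm loc}$, and $v=u/\varphi$ solves $\Delta v+B\cdot\nabla v=0$ with $B=W_0+2\nabla\varphi/\varphi\in L^q$.

By Lemma \ref{basic}, $\nabla v\in L^{2q'}_{\rm loc}$. If $n\ge3$, then $p'\le2q'\le q$, and the first claim follows from $\nabla u=\varphi\nabla v+v\nabla\varphi$. If $n=2$, then $2q'\le p'$ and the claim is part of (H2).

Set $a=\varphi^2$ and
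\[
\Dc_u(Y)=\int T_u:DY+2f\,\nabla u\cdot Y,\qquad \Dc_v(Y)=\int T_v:DY+2(B\cdot\nabla v)\,\nabla v\cdot Y .
\]
By mollification, both vanish on fields compactly supported in $\{v>0\}$. Let $\chi_t=\chi(v/t)$, with $\chi$ smooth, $\chi=0$ on $[0,1]$ and $\chi=1$ on $[2,\infty)$. Test with $\chi_tY$ and recall that the gradients vanish a.e. on $\Gamma$. This gives
\begin{equation}\label{defect}
\Dc_u(Y)=-\lim_{t\to0}\int T_u(Y,\nabla\chi_t),\qquad \Dc_v(Y)=-\lim_{t\to0}\int T_v(Y,\nabla\chi_t),
\end{equation}
and the second formula holds for all compactly supported $Y\in W^{1,q}$. As $v|\nabla\varphi|\le|\nabla u|+C|\nabla v|$, we have
\[
|T_u-aT_v|\,|\nabla\chi_t|\le C|\nabla\varphi|\,(|\nabla u|^2+|\nabla v|^2)\,1_{\{t<v<2t\}},
\]
which tends to zero in $L^1_{\rm loc}$. Hence $\Dc_v(aY)=\Dc_u(Y)$. Integrating (H3) against a function of $r$ shows that $\Dc_u(Y)=0$ for radial $Y$. This gives \eqref{law} with $b=C(|W_0|+|\nabla\varphi|)$.
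\end{proof}

Until the end of Section 6, $v\in\Rc_\eps$ with $\eps$ small in terms of $n,\alpha,\beta$. When $\eps>0$, radii are bounded by an absolute constant and all balls lie compactly in the domain. Define
\begin{gather*}
H(x,r)=\frac1{r^{n-1}}\int_{\partial B_r(x)}v^2,\qquad I(x,r)=\frac1{r^n}\int_{B_r(x)}v^2,\qquad P(x,r)=\frac1{r^{n-3}}\int_{\partial B_r(x)}(\partial_\nu v)^2,\\
D(x,r)=\frac{r^{2-n}}{a(x)}\int_{B_r(x)}a|\nabla v|^2,\qquad
e(x,r)=\eps r^\alpha\Big[\sup_{B_r(x)}v^2+r^2\Big(\frac1{r^n}\int_{B_r(x)}|\nabla v|^{2q'}\Big)^{1/q'}\Big].
\end{gather*}
We often omit $x$. By Morrey's inequality $|a/a(x)-1|\le C\eps r^\alpha$ in $B_r(x)$. Also $\eps r^\alpha(D+H)\le Ce$. Let the cut-offs in \eqref{outer}, with $\Phi(v)=v$, and in \eqref{law} tend to $1_{B_r(x)}$. H\"older's inequality then gives, for a.e. $r$,
\begin{equation}\label{ode}
|rH'-2D|\le Ce,\qquad rD'\ge2(1-C\eps r^\alpha)P-Ce .
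\end{equation}

\begin{lemma}\label{weiss}
Let $\gamma>0$. Suppose that $r^{-2\gamma}H(r)$ is bounded and that $e(r)\le Er^{2\gamma+\alpha}$ on $(0,r_0]$. Then
\[
r^{-2\gamma}H(r)\le r_0^{-2\gamma}H(r_0)+C(1+\gamma)^2Er_0^\alpha\qquad\text{for }r\le r_0 .
\]
\end{lemma}

\begin{proof}
Expanding $\int_{\partial B_r}(r\partial_\nu v-\gamma v)^2\ge0$ gives $P\ge\gamma rH'-\gamma^2H$. Put $E_1=C(1+\gamma)^2E$. By \eqref{ode}, the Weiss energy $\mathcal W=r^{-2\gamma}(D-\gamma H)$ satisfies
\[
r\mathcal W'\ge-E_1r^\alpha,\qquad |r(r^{-2\gamma}H)'-2\mathcal W|\le E_1r^\alpha .
\]
So $\mathcal W(0^+)$ exists in $[-\infty,\infty)$. It is non negative, since otherwise $r^{-2\gamma}H$ would be unbounded. Thus $\mathcal W\ge-E_1r^\alpha/\alpha$, and we integrate the second inequality.
\end{proof}

\section{Growth estimates and compactness of blowup sequences}

We first make the growth assumption quantitative.

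\begin{lemma}\label{holder}
We have $\sup_{B_{1/4}}|\nabla v^{1/\beta}|^\beta+\|\nabla v\|_{L^{2q'}(B_{1/4})}\le C\|v\|_{L^2(B_1)}$. Consequently,
\begin{equation}\label{err}
e(x,r)\le C\eps r^\alpha\sigma^{-n-2}I(x,(1+\sigma)r)\qquad\text{for }0<\sigma\le1 .
\end{equation}
\end{lemma}

\begin{proof}
Normalize $\|v\|_{L^2(B_1)}=1$ and put $d(x)=1-|x|$. The number
\[
\Theta=\sup_{x\in B_1\setminus\Gamma}\frac{d(x)^{n/2}\,v(x)}{\min\{1,\dist(x,\Gamma)/d(x)\}^\beta}
\]
is finite by assumption. If $\dist(x,\Gamma)\ge d(x)/20$, the quotient is at most $C$ by \eqref{flux}. Otherwise let $x'$ be a nearest zero and $d=d(x')$. For $r\le d/4$, Lemma \ref{basic} in $B_{2r}(x')$ gives $e(x',r)\le C\eps r^\alpha\Theta^2d^{-n}(r/d)^{2\beta}$. Lemma \ref{weiss} then yields
\[
H(x',r)\le C(1+\eps\Theta^2)\,d^{-n}(r/d)^{2\beta}\qquad\text{for }r\le d/4 .
\]
Apply \eqref{flux} in the ball of centre $x'$ and radius $2|x-x'|$. We obtain $\Theta^2\le C(1+\eps\Theta^2)$, so $\Theta\le C$. The first claim now follows from Lemma \ref{basic}. To get \eqref{err}, cover $B_r(x)$ by balls of radius $\sigma r/4$.
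\end{proof}

\begin{coro}\label{decay}
Let $\gamma\ge1$ and $H(x,r)=O(r^{2\gamma})$ as $r\to0$. If $\eps r_0^\alpha\gamma^{n+4}\le c$, then
\[
H(x,r)\le C(r/r_0)^{2\gamma}I(x,4r_0)\qquad\text{for }r\le r_0 .
\]
In particular, if $v$ vanishes to infinite order at $x$, then $I(x,r)\le\exp(-r^{-c_*})$ for small $r$, where $c_*=\alpha/(n+6)$.
\end{coro}

\begin{proof}
Let $A=\sup_{r\le2r_0}r^{-2\gamma}H(r)<\infty$. By \eqref{err} with $\sigma=1/\gamma$, Lemma \ref{weiss} applies with $E=C\eps\gamma^{n+2}A$. It gives $A\le\sup_{[r_0,2r_0]}r^{-2\gamma}H+A/2$, and the first claim follows from \eqref{flux}. For the second, take $\gamma=r_0^{-\alpha/(n+5)}$ and integrate over $r\le r_0/2$.
\end{proof}

Where $H>0$, define the frequency $N=D/H$ and
\[
\Xi=\frac PH-\Big(\frac{rH'}{2H}\Big)^2=\frac1{r^{n-1}H}\int_{\partial B_r(x)}\Big(r\partial_\nu v-\frac{rH'}{2H}\,v\Big)^2 .
\]

\begin{lemma}\label{freq}
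Every point of finite order is the centre of a closed ball $O$ with the following property. There are $r_1,C_1>0$ such that for $x\in2O$ and $r\le r_1$ we have $H(x,r)>0$, and $\tN=N+C_1r^\alpha$ satisfies
\begin{equation}\label{mono}
\tN\le C,\qquad \Big|\frac{rH'}{2H}-\tN\Big|\le Cr^\alpha,\qquad r\tN'\ge\Xi+r^\alpha .
\end{equation}
The constants may depend on $v$ and $O$.
\end{lemma}

\begin{proof}
At a point $x$ of finite order there are $\Lambda\ge1$ and arbitrarily small $s$ with $I(x,16s)<\Lambda I(x,s)$. Fix such an $s$, small in terms of $\Lambda$. The inequality persists for nearby $x$. The maximum principle and the local bound for subsolutions give
\begin{equation}\label{IH}
I(2r)\le C\sup_{[r,2r]}H .
\end{equation}
Hence there is $r_0\in[s,2s]$ with $D(r_0)+I(2r_0)\le C\Lambda H(r_0)$. Put $\Lambda_1=C\Lambda+1$.

Suppose that $N(t)\le\Lambda_1$ and $I(2t)\le\Lambda_2H(t)$ for $t\in[r,r_0]$. By \eqref{ode} and \eqref{err}, on this interval
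\[
\Big|\frac{tH'}{2H}-N\Big|\le C't^\alpha,\qquad tN'\ge\Xi-C't^\alpha,\qquad C'=C'(\Lambda_1,\Lambda_2).
\]
For $s$ small it follows that $N\le\Lambda_1-\frac12$, and that $H(t')\le4^{\Lambda_1}H(t)$ for $t\le t'\le\min\{2t,r_0\}$. Using \eqref{IH} if $2t\le r_0$, and the choice of $r_0$ otherwise, we get $I(2t)\le C\Lambda4^{\Lambda_1}H(t)$. Take $\Lambda_2$ to be twice this constant. By continuity, the two assumed bounds then hold on all of $(0,r_0]$, and \eqref{mono} follows.
\end{proof}

Let $\mathcal E$ be the set of nonzero elements of $\Rc_0$ on $\R^n$. For these, \eqref{ode} gives $rH'=2NH$ and $rN'\ge2\Xi$. So $H>0$, every point has finite order, and $N(\cdot,0^+)$ is upper semicontinuous. If $N(x,\cdot)\equiv\gamma$, the function is homogeneous of degree $\gamma$ about $x$.

\begin{lemma}\label{compact}
Let $x_j\in\frac32O$ and $r_j\to0$. A subsequence of $v_j=v(x_j+r_j\,\cdot)/H(x_j,r_j)^{1/2}$ converges locally uniformly and in $H^1_{\rm loc}$ to some $\bar v\in\mathcal E$. If $y_j\to y$ and $s>0$, then $\tN(x_j+r_jy_j,r_js)\to N_{\bar v}(y,s)$. If $x_j\equiv x$, then $\bar v$ is homogeneous of degree $N(x,0^+)$.
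\end{lemma}

\begin{proof}
By \eqref{mono}, \eqref{IH} and Lemma \ref{holder}, the $v_j^{1/\beta}$ are locally bounded and equi-Lipschitz. So a subsequence converges locally uniformly, and $\bar v^{1/\beta}$ is locally Lipschitz. In $\{\bar v>0\}$ the convergence is locally $C^1$ and the limit is harmonic. By \eqref{flux}, the energy of $v_j$ in $\{v_j<t\}$ is locally $O(t)$, uniformly in $j$. This gives strong $H^1_{\rm loc}$ convergence, so \eqref{law} and the frequency pass to the limit.
\end{proof}

The next estimate does not assume finite order.

\begin{prop}\label{lip}
Every $v\in\Rc_\eps$ is locally Lipschitz, and
\begin{equation}\label{grad}
\sup_{B_{r/2}(x)}|\nabla v|^2\le Cr^{-2}I(x,r),\qquad C=C(n,\alpha,\beta).
\end{equation}
\end{prop}

\begin{proof}
We claim that a homogeneous $\bar v\in\mathcal E$ with $\bar v(0)=0$ has degree at least $1$. If not, choose a counterexample whose space $Z$ of invariant directions has maximal dimension. A zero outside $Z$ would have frequency less than $1$, by homogeneity and semicontinuity. A blowup there would be a counterexample with one more invariant direction. So the zero set is $Z$. If $Z$ has codimension at least two, it is removable, which contradicts the strong maximum principle. If $Z$ is a hyperplane, $\bar v$ is linear on each side and has degree $1$. This proves the claim.

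By Lemma \ref{compact}, $N(x,0^+)\ge1$ at every zero of finite order, so $H(x,r)=O(r^2)$ by \eqref{mono}. The same bound is trivial at zeros of infinite order. Corollary \ref{decay} with $\gamma=1$ and \eqref{flux} give $v\le C\|v\|_{L^2(B_1)}\min\{1,\dist(\cdot,\Gamma)\}$ in $B_{1/2}$. We conclude by Lemma \ref{basic} with $\beta=1$, scaling and covering.
\end{proof}

In particular the elements of $\mathcal E$ are locally Lipschitz. They therefore belong to the class $\mathcal G_{\rm loc}(\R^n)$ of \cite{TT}, with one component and $f=0$. We can now quote the following classification.

\begin{teo}[{\cite[Lemmas 5.6 and 6.1]{TT}, \cite{ST}}]\label{gap}
A homogeneous element of $\mathcal E$ which vanishes at the origin is either a multiple of $|\nu\cdot y|$, for a unit vector $\nu$, or has degree at least $3/2$.
\end{teo}

\section{Regularity at points of low frequency}

\begin{lemma}\label{regular}
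Let $O$ be as in Lemma \ref{freq}. There is $c>0$ with the following property. If $x\in\Gamma\cap O$, $\rho\le r_1$ and $\tN(x,\rho)<5/4$, then in $B_{c\rho}(x)$ we have $v=|z|$, where $z\in W^{2,q}$ solves $\Delta z+B\cdot\nabla z=0$ and $\nabla z\ne0$. In this ball $\Gamma$ is a $C^{1,\alpha}$ graph of slope at most $1$.
\end{lemma}

\begin{proof}
Let $\eta>0$ be small. Since $1\le\tN(x,\cdot)<5/4$ on $(0,\rho]$, there is $r\in[c(\eta)\rho,\eta\rho]$ with $\tN(x,r/\eta)-\tN(x,\eta r)\le\eta$. By Lemma \ref{compact} and Theorem \ref{gap}, the rescaling of $v$ at $(x,r)$ approaches a multiple of some $|\nu\cdot y|$ as $\eta\to0$. This function has frequency at most $1$ for all centres and radii. So, given $\eta'>0$, for $\eta$ small we have
\[
1\le\tN(x',s)\le1+\eta'\qquad\text{for }x'\in\Gamma\cap B_{4r}(x),\quad s\le r/\eta' .
\]
By the same two results, for these $x'$ and all $s\le4r$ the rescaling at $(x',s)$ is as close as we wish to a multiple of some $|\nu'\cdot y|$. Its zeros in $B_1$ are then close to the plane $\{\nu'\cdot y=0\}$. By Harnack's inequality it has a zero near every point of this plane in $B_1$. Thus $\Gamma$ is Reifenberg flat near $x$, with an arbitrarily small constant.

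Reifenberg flatness implies the following separation property \cite[Proposition 5.4]{TT}. The set $B_r(x)\setminus\Gamma$ is the disjoint union of two open sets $\Omega_\pm$. In each ball $B_s(x')\subset B_r(x)$ centred on $\Gamma$, the two caps outside a thin slab around the approximating plane lie one in $\Omega_+$ and one in $\Omega_-$.

Let $v_\pm=v1_{\Omega_\pm}$. By Lemma \ref{basic}, $\mu_\pm=\Delta v_\pm+B\cdot\nabla v_\pm$ are non negative measures on $\Gamma$. At each $x'\in\Gamma\cap B_r(x)$, every blowup of the pair $v_\pm$ has the form $c(\nu'\cdot y)^\pm$. Hence $\mu_+(B_s(x'))/\mu_-(B_s(x'))\to1$ as $s\to0$. By Besicovitch's differentiation theorem, $\mu_+=\mu_-$. So $z=v_+-v_-$ solves the equation in $B_r(x)$. Its rescaling is bounded in $C^{1,\alpha}(B_{1/2})$ and uniformly close to a nonzero linear function. It is therefore $C^1$-close to it, and the lemma follows.
\end{proof}

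Let $\Sigma$ be the set of zeros of finite order with $N(x,0^+)=1$, and let $S=\Gamma\setminus\Sigma$. By Lemma \ref{regular}, $S$ is closed. Although $S$ might still have interior points, we can already extend the reflection law to all vector fields.

\begin{prop}\label{full}
For every smooth compactly supported field $Y$ and function $\eta$,
\begin{equation}\label{mult}
-\int(B\cdot\nabla v)\,(Y\cdot\nabla v+\eta v)=\frac12\int T_v:DY-\int\nabla v\cdot\nabla(\eta v).
\end{equation}
\end{prop}

\begin{proof}
The terms containing $\eta$ agree by \eqref{outer}, so we must show that $\Dc_v(Y)=0$. By Lemma \ref{regular}, this holds if the support of $Y$ avoids $S$. Hence $\Dc_v(Y)=\Dc_v(\zeta Y)$ for any cut-off $0\le\zeta\le1$ equal to $1$ near $S\cap\operatorname{supp}Y$. By \eqref{defect} and \eqref{flux},
\[
|\Dc_v(\zeta Y)|\le C\sup\big(\zeta|Y||\nabla v|\big),
\]
with $C$ independent of $\zeta$. At each $x\in S$ we have $I(x,r)=O(r^3)$, either trivially or by Theorem \ref{gap} and \eqref{mono}. By \eqref{grad}, $|\nabla v|$ tends to zero at $x$. So the right hand side tends to zero as the support of $\zeta$ shrinks to $S\cap\operatorname{supp}Y$.
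\end{proof}

For a smooth function $v$, the right hand side of \eqref{mult} equals $\int\Delta v\,(Y\cdot\nabla v+\eta v)$, and it is continuous in $H^1$. So every identity obtained by multiplying $\Delta v$ by a first order expression and integrating by parts holds for our $v$, with $-B\cdot\nabla v$ in place of $\Delta v$.

\section{Unique continuation}

We begin with the weight. For a positive definite matrix $M$, write $|\xi|_M^2=M\xi\cdot\xi$, and let $|M|$ be its Hilbert--Schmidt norm.

\begin{lemma}\label{weight}
Let $s>n/2$ and $R>0$, and let $0\le\omega\in L^s(\R^n)$ have compact support. There is a smooth function $L$ on $\R^n$, with $|\nabla L|\le R$ and $M=\nabla^2L>0$, such that
\begin{equation}\label{conc}
|D^jL(\xi_1,\dots,\xi_j)|\le C|\xi_1|_M\cdots|\xi_j|_M\qquad\text{for }j=3,4,
\end{equation}
and, for all compactly supported $w\in H^1(\R^n)$,
\begin{equation}\label{absorb}
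\int\omega w^2\le C\|\omega\|_{L^s}\Big(R^{-2}\int\big(|\nabla w|_M^2+|M|^2w^2\big)+\int w^2\Big).
\end{equation}
The constants depend only on $n$ and $s$.
\end{lemma}

\begin{proof}
Assume $\|\omega\|_{L^s}=1$ and let $\sigma=\omega^s\,dx$. By Brenier's theorem \cite{Br}, there is a Lipschitz convex function $F$ on $B_R$ whose gradient pushes the normalized Lebesgue measure of $B_R$ forward to $\sigma$. Define
\[
L(x)=\log\int_{B_R}e^{k\cdot x-F(k)}\,dk .
\]
The probability density $\pi_x(k)=e^{k\cdot x-F(k)-L(x)}1_{B_R}(k)$ is log-concave. Its mean is $\nabla L(x)$, its covariance is $M(x)$, and the higher derivatives of $L$ are its cumulants.

A log-concave probability density with mean zero and identity covariance is bounded by $Ce^{-c|k|}$, with dimensional constants (see \cite[\S5]{LV}). After an affine change of variables, this gives \eqref{conc}. By Chebyshev's inequality the supremum of such a density is at least $c$, so we also get
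\begin{equation}\label{mode}
|k-\nabla L(x)|_{M(x)^{-1}}\le C\qquad\text{if $k$ maximizes }\pi_x .
\end{equation}

Integrate \eqref{conc} with $j=3$ along segments. We find $c_0>0$ such that $\frac12M(x)\le M(y)\le2M(x)$ on the ellipsoid
\[
E_x=\{y:\ |y-x|_{M(x)}<c_0\}.
\]
Hence also $|\nabla L(y)-\nabla L(x)|_{M(x)^{-1}}\le C$ on $E_x$. If $\nabla F(k)=y\in E_x$, then $k$ maximizes $\pi_y$. By \eqref{mode}, $k$ then lies in $\nabla L(x)+M(x)^{1/2}B_C$. The choice of $F$ therefore gives
\begin{equation}\label{MA}
\sigma(E_x)=\frac{|\{k\in B_R:\nabla F(k)\in E_x\}|}{|B_R|}\le CR^{-n}\det M(x)^{1/2}.
\end{equation}

Let $\vartheta=n/(2s)<1$ and $z\in H^1_0(E_x)$. The Gagliardo--Nirenberg inequality, after the linear change of variables $M(x)^{1/2}$, reads
\[
\|z\|^2_{L^{2s'}}\le C\det M(x)^{-1/(2s)}\Big(\int|\nabla z|^2_{M(x)}\Big)^{\vartheta}\Big(\int z^2\Big)^{1-\vartheta}.
\]
When we combine this with \eqref{MA}, the determinants cancel:
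\begin{equation}\label{local}
\int\omega z^2\le\sigma(E_x)^{1/s}\|z\|^2_{L^{2s'}}\le C\Big(R^{-2}\int|\nabla z|_M^2+\int z^2\Big).
\end{equation}

Choose a maximal disjoint family of ellipsoids $\frac1{10}E_{x_j}$. Intersecting ellipsoids have comparable matrices, so the $\frac12E_{x_j}$ cover $\R^n$ and the $E_{x_j}$ have bounded overlap. Take cut-offs $\chi_j$ supported in $E_{x_j}$, equal to $1$ on $\frac12E_{x_j}$, with $|M(x_j)^{-1/2}\nabla\chi_j|\le C$. Then $|\nabla\chi_j|_M\le C|M|$. Summing \eqref{local} for $z=\chi_jw$ gives \eqref{absorb}.
\end{proof}

\begin{prop}[Three balls]\label{three}
For every $\eta\in(0,1)$ there are $\eps_\eta,C_\eta>0$ such that every $v\in\Rc_{\eps_\eta}$ on $B_5$ satisfies
\[
\int_{B_2}v^2\le C_\eta\Big(\int_{B_1}v^2\Big)^{\frac{1-\eta}2}\Big(\int_{B_4}v^2\Big)^{\frac{1+\eta}2}.
\]
\end{prop}

\begin{proof}
We use a large constant $T=T(n,\alpha)$, a small $\kappa$ depending on $\eta$, a small $\theta$ depending on $\kappa$, and a large parameter $\tau$. Let $\omega(x)$ be $\tau^2$ times the average of $|B|^21_{B_4}$ over $B_{1/\tau}(x)$. Then
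\[
\|\omega\|_{L^{q/2}}\le\tau^2\eps_\eta^2,\qquad\omega\le C\tau^4 .
\]
Take $L$ from Lemma \ref{weight} with $s=q/2$ and $R=\theta\tau/T$, normalized so that $L(0)=0$. Let $0\le\chi\le1$ be a smooth cut-off, equal to $1$ on $\{1\le|x|\le4-2\kappa\}$ and supported in $\{1-\kappa\le|x|\le4-\kappa\}$. Put
\begin{gather*}
\psi_0=\frac{|x|^{-\kappa}-1}\kappa,\qquad\psi=\tau\psi_0+TL,\qquad w=e^\psi\chi v,\\
g=e^\psi\big(-\chi B\cdot\nabla v+2\nabla\chi\cdot\nabla v+v\Delta\chi\big),\qquad Aw=2\nabla\psi\cdot\nabla w+w\Delta\psi .
\end{gather*}
Norms without subscript are in $L^2$.

\smallskip
\noindent STEP 1. Two identities.

For a solution in the usual sense we would have $g=\Delta w+|\nabla\psi|^2w-Aw$. Multiply this by $Aw$, and by $\lambda w$ with $\lambda=|x|^{-\kappa-2}$, and integrate by parts:
\begin{gather}
\|Aw\|^2+2\int\big(\nabla^2\psi(\nabla w,\nabla w)+\nabla^2\psi(\nabla\psi,\nabla\psi)w^2\big)=\frac12\int w^2\Delta^2\psi-\int g\,Aw,\label{id1}\\
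\int\lambda\big(|\nabla w|^2-|\nabla\psi|^2w^2\big)=\int\big(\nabla\lambda\cdot\nabla\psi+\tfrac12\Delta\lambda\big)w^2-\int\lambda gw.\label{id2}
\end{gather}
Both multipliers are first order expressions in $v$ with smooth coefficients. So both identities hold for our $v$, by Proposition \ref{full}.

\smallskip
\noindent STEP 2. The Carleman estimate.

With $\hat x=x/|x|$ we have $\nabla^2\psi_0=\lambda((2+\kappa)\hat x\otimes\hat x-\mathrm{Id})$. Since $|T\nabla L|\le\theta\tau$, for small $\theta$ we have $c\tau\le|\nabla\psi|\le C\tau$ and $(2+\kappa)(\hat x\cdot\nabla\psi)^2\ge(2+\kappa/2)|\nabla\psi|^2$ on the support of $\chi$. By \eqref{id2}, the contribution of $\tau\nabla^2\psi_0$ to the integral on the left of \eqref{id1} is at least
\begin{equation}\label{radial}
\tau\int\lambda\Big(\big(1+\tfrac\kappa2\big)|\nabla\psi|^2w^2-|\nabla w|^2\Big)\ge(c\kappa\tau^3-C\tau^2)\|w\|^2-\|g\|^2 .
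\end{equation}

The contribution of $T\nabla^2L$ is $TQ$, where $Q=\int(|\nabla w|_M^2+|\nabla\psi|_M^2w^2)$. By \eqref{conc},
\[
|\Delta^2\psi|\le C\tau+CT|M|^2,\qquad|\nabla\Delta L\cdot\nabla\psi|\le C|M|\,|\nabla\psi|_M .
\]
Hence
\[
\dive(M\nabla\psi)=M:\nabla^2\psi+\nabla\Delta L\cdot\nabla\psi\ge(T-C)|M|^2-C\tau^2-|\nabla\psi|_M^2 .
\]
On the other hand,
\[
0\le\int|\nabla w+w\nabla\psi|_M^2=Q-\int w^2\dive(M\nabla\psi).
\]
It follows that $(T-C)\int|M|^2w^2\le2Q+C\tau^2\|w\|^2$. Fix $T$ so large that $TQ$ absorbs the term $CT\int|M|^2w^2$ coming from $\Delta^2\psi$, up to an error $C\tau^2\|w\|^2$. Then \eqref{id1} and \eqref{radial} give, for $\tau\ge\tau_0(\kappa)$,
\begin{equation}\label{carl}
\tau^3\|w\|^2+\int\big(|\nabla w|_M^2+|M|^2w^2\big)\le C_\kappa\|g\|^2 .
\end{equation}

\smallskip
\noindent STEP 3. Absorbing the drift.

Let $\mathcal A=\{1-2\kappa<|x|<1\}\cup\{4-2\kappa<|x|<4\}$. Apply \eqref{grad} on balls of radius $1/\tau$, on which $\psi$ has bounded oscillation. Fubini's theorem gives
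\[
\|g\|^2\le C\int\omega w^2+C_\kappa\tau^4\int_{\mathcal A}e^{2\psi}v^2 .
\]
By \eqref{absorb},
\[
\int\omega w^2\le C\eps_\eta^2\Big(\frac{T^2}{\theta^2}\int\big(|\nabla w|_M^2+|M|^2w^2\big)+\tau^2\|w\|^2\Big).
\]
This is absorbed by the left side of \eqref{carl} if $\eps_\eta$ is small, independently of $\tau$. So $\|w\|^2\le C_\kappa\tau\int_{\mathcal A}e^{2\psi}v^2$.

Now $|TL|\le4\theta\tau$ in $B_4$, and $\psi_0\to-\log|x|$ as $\kappa\to0$. For $\kappa$ and $\theta$ small we obtain
\[
\int_{B_2}v^2\le C_\eta\Big(4^{(1+\eta)\tau}\int_{B_1}v^2+4^{-(1-\eta)\tau}\int_{B_4}v^2\Big).
\]
This holds for $\tau\ge\tau_0$, and for all $\tau\ge0$ after enlarging $C_\eta$. It remains to optimize in $\tau$.
\end{proof}

\begin{teo}\label{sucp}
Under (H1)--(H3), $U$ does not vanish to infinite order at any point.
\end{teo}

\begin{proof}
Work with the function $v$ of Proposition \ref{reduction}. Choose $\eta$ with $\frac{1+\eta}{1-\eta}=2^{c_*/2}$, where $c_*$ comes from Corollary \ref{decay}. By scaling, Proposition \ref{three} applies around $x$ at all scales $r\le r_*$, with $r_*$ locally independent of $x$.

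Suppose that $v\not\equiv0$ in $B_{r_*}(x)$. By that proposition, $J(r)=\log\int_{B_r(x)}v^2$ is finite for all $r>0$, and $d(r)=J(2r)-J(r)$ satisfies $d(r)\le2^{c_*/2}d(2r)+C$. Iterating and summing gives $J(r)\ge-Cr^{-c_*/2}$. By Corollary \ref{decay}, $x$ has finite order.

Thus $v\equiv0$ in $B_{r_*}(x)$ whenever $v$ vanishes to infinite order at $x$. The set of such points is therefore open and closed in $\Omega$. It is empty because $U\not\equiv0$.
\end{proof}

\section{Measure estimates for nodal and singular sets}

By Theorem \ref{sucp}, every point is the centre of a ball $O$ as in Lemma \ref{freq}. Fix one. In this section $n\ge3$, $k=n-2$, and constants may depend on $v$ and $O$ unless they are called dimensional. Put
\[
S_\rho=\{x\in O:\ \tN(x,\rho)\ge5/4\}\supset S\cap O .
\]
For a measure $\mu$, let
\[
\mathcal J_\mu(y,r)=r^{-k-2}\inf_\Pi\int_{B_r(y)}\dist(x,\Pi)^2\,d\mu(x),
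\]
where $\Pi$ runs over affine $k$-planes.

\begin{lemma}\label{jones}
If $y\in O$, $8r\le r_1$, and $\mu$ is a finite measure on $S_r\cap B_r(y)$, then
\[
\mathcal J_\mu(y,r)\le Cr^{-k}\int\big(\tN(x,8r)-\tN(x,r)\big)\,d\mu(x).
\]
\end{lemma}

\begin{proof}
Call the integrand $\delta(x)$. By \eqref{mono}, $\delta(x)\ge cr^\alpha$. Rescale so that $y=0$, $r=1$ and $H(0,1)=1$, and let $\mathcal A=B_5\setminus B_3$. By \eqref{mono}, for $x\in S_r\cap B_r(y)$,
\begin{equation}\label{almosthom}
\int_{\mathcal A}|(\xi-x)\cdot\nabla v-\gamma_xv|^2\,d\xi\le C\delta(x),
\end{equation}
where $\gamma_x\ge5/4$ is the value of $\tN$ at $x$ and radius $r$. Consider the quadratic form
\[
\mathfrak q(\zeta)=\min_{t\in\R}\|\zeta\cdot\nabla v-tv\|^2_{L^2(\mathcal A)} .
\]
Project the function in \eqref{almosthom} orthogonally to $v$ and subtract its $\mu$-mean. This gives $\int\mathfrak q(x-\bar x)\,d\mu\le C\int\delta\,d\mu$, where $\bar x$ is the barycentre of $\mu$.

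The lemma is trivial if $\inf\delta\ge c$. So it suffices to show that $\mathfrak q$ has two eigenvalues at least $c$ when $\inf\delta$ is small. If this failed, Lemma \ref{compact} would give $\bar v\in\mathcal E$ which in $\mathcal A$ is homogeneous of degree $\gamma\ge5/4$ about some point, and satisfies $\zeta\cdot\nabla\bar v=t_\zeta\bar v$ for $n-1$ independent vectors $\zeta$. Comparing degrees gives $t_\zeta=0$. Then $\bar v$ is locally affine in $\mathcal A\cap\{\bar v>0\}$, which is impossible as $\gamma>1$.
\end{proof}

We use the discrete Reifenberg theorem \cite[Theorem 3.4]{NV}. It provides dimensional constants $\delta_0,C_0$ with the following property. Let $B_{t_j}(x_j)$ be disjoint balls with $x_j\in B_t(x)$ and $t_j\le t$, and let $\mu=\sum t_j^k\delta_{x_j}$. If
\begin{equation}\label{reif}
\int_{B_r(y)}\int_0^r\mathcal J_\mu(y',s)\,\frac{ds}s\,d\mu(y')\le\delta_0r^k\qquad\text{for all }B_r(y)\subset B_{2t}(x),
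\end{equation}
then $\sum t_j^k\le C_0t^k$.

\begin{lemma}\label{packing}
There is $\delta>0$ with the following property. Let $B_{t_j}(x_j)$ be finitely many disjoint balls with $t_j\le R\le r_1/16$, $x_j\in S_{t_j}$, and $\tN(x_j,16R)-\tN(x_j,t_j)\le\delta$. Then $\sum_{x_j\in B_R(x)}t_j^k\le C_0R^k$ for every $x$.
\end{lemma}

\begin{proof}
Let $\mu_t=\sum_{t_j\le t}t_j^k\delta_{x_j}$. We prove that $\mu_t(B_t(x))\le C_0t^k$ for all $x$, by upward induction on $t=2^{-i}R$. This is trivial for small $t$. If it holds up to $t/2$, then covering and disjointness give $\mu_s(B_s(x))\le Cs^k$ for all $x$ and all $s\le4t$.

Let $\mu$ be the restriction of $\mu_t$ to $B_t(x)$. If $y'$ is a centre and $\mathcal J_\mu(y',s)\neq0$, then by disjointness all centres in $B_s(y')$ have $t_j\le s$. By Lemma \ref{jones} and Fubini's theorem, the left side of \eqref{reif} is at most $C\delta\,\mu_r(B_{2r}(y))\le C\delta r^k$. For $\delta$ small, the quoted theorem completes the induction.
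\end{proof}

\begin{prop}\label{mink}
There are $r_2,C>0$ such that, for $\rho\le r\le r_2$, every subset of $S_\rho$ of diameter less than $r$ is covered by $C(r/\rho)^k$ balls of radius $\rho$.
\end{prop}

\begin{proof}
Fix $\rho$. Let $m(E)$ be $\rho^k$ times the least number of balls of radius $\rho$ which cover $E$. We use a small dimensional constant $\lambda$, a much smaller $\eta$, and $r_2=\eta r_1$. Let $G(\Lambda)$ be the supremum of $r^{-k}m(E)$ over $r\in[\rho,r_2]$ and sets $E\subset S_\rho$ of diameter less than $r$ on which $\tN(\cdot,r/\eta)\le\Lambda$. Then $G$ is finite, and it vanishes for $\Lambda<5/4$. Since $\tN$ is bounded, it suffices to prove
\begin{equation}\label{rec}
G(\Lambda)\le C\big(1+G(\Lambda-\eta)\big)
\end{equation}
for $\Lambda$ in a bounded range, with $C$ and $\eta$ independent of $\rho$.

Take $E$ and $r$ as above. For $x\in E$ and $t\le r$, call $(x,t)$ \emph{spread} if $t\ge\rho/\eta^2$ and the set
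\[
E(x,t)=\{x'\in E\cap B_t(x):\ \tN(x',\eta t)\ge\Lambda-\eta\}
\]
is not contained in the $\lambda t$-neighbourhood of a $(k-1)$-plane.

We claim that, for small $\eta$, every spread pair satisfies $\tN(x,t/10)\ge\Lambda-\delta$. Otherwise let $\eta\to0$ and rescale at $(x,t)$. Lemma \ref{compact} gives $\bar v\in\mathcal E$ which is homogeneous, of the limiting degree $\Lambda$, about $k+1$ affinely independent points. Hence $\bar v$ is invariant along the plane $\Pi$ which they span. Outside $\Pi$ its blowups depend on one variable, so $N_{\bar v}(\cdot,0^+)\le1$ there. But $N_{\bar v}(0,0^+)\ge5/4$, because $x\in S_\rho$ and $\rho/t\to0$. So $0\in\Pi$ and $N_{\bar v}(0,\cdot)\equiv\Lambda$, a contradiction.

If $t\ge\rho$ and $(x,t)$ is not spread, then
\begin{equation}\label{thin}
m(E\cap B_t(x))\le\big(C(n)\lambda\,G(\Lambda)+C_\eta\,G(\Lambda-\eta)+C_\eta\big)\,t^k .
\end{equation}
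This is trivial for $t<\rho/\eta^2$. For larger $t$, split $E(x,t)$ into $C(n)\lambda^{1-k}$ pieces of diameter less than $\lambda t$, and split the rest into pieces of diameter less than $\eta^2t$.

If some $(x,r)$ is not spread, \eqref{thin} bounds $m(E)$ directly. Otherwise let $t_x$ be the largest $t=2^{-i}r$ for which $(x,t)$ is not spread. By the claim, $\tN(x,t_x/5)\ge\Lambda-\delta$. Vitali's lemma gives disjoint balls $B_{t_{x_j}/5}(x_j)$ such that the $B_{t_{x_j}}(x_j)$ cover $E$. By Lemma \ref{packing}, $\sum t_{x_j}^k\le5^kC_0r^k$. Sum \eqref{thin} over these balls, and choose $\lambda$ with $5^kC_0C(n)\lambda\le1/2$. This proves \eqref{rec}.
\end{proof}

\section{Proof of the main results}

\begin{proof}[Proof of Theorem \ref{main}]
Locally $|U|=\varphi v$, as in Proposition \ref{reduction}. Theorem \ref{sucp} excludes infinite order vanishing, and Proposition \ref{lip} gives linear growth. Put $\Sigma_U=\Sigma$ and $S_U=S$. These sets do not depend on $\varphi$, since $S$ is the set of zeros $x$ at which $U(y)=o(|y-x|)$.

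By Lemma \ref{regular}, $\Sigma$ is a $C^{1,\alpha}$ hypersurface, near which $|U|=\varphi|z|$ with $\varphi\in C^{0,\alpha}$, $z\in C^{1,\alpha}$ and $\nabla z\ne0$. This gives \eqref{refl}. If $V\in L^q_{\rm loc}$, then $\varphi\in C^1$, and $|\nabla U|$ has the stated limit.

Let $n\ge3$. Proposition \ref{mink} gives the volume bound, and also $\Hh^k(S\cap O\cap B_r(x))\le Cr^k$ for small $r$. Let $\mu$ be the restriction of $\Hh^k$ to $S\cap O$. Lemma \ref{jones} and Fubini's theorem show that $\int_0^{r_2}\mathcal J_\mu(y,s)\,ds/s<\infty$ for $\mu$-a.e. $y$. By the theorem of Azzam and Tolsa \cite{AT}, a set of finite $\Hh^k$ measure with this property is countably $k$-rectifiable. Next, Lemma \ref{regular} and Proposition \ref{mink} give
\[
\Hh^{n-1}(\Gamma\cap S_{2\rho}\setminus S_\rho)\le C\rho^{-k}\rho^{n-1}=C\rho,\qquad\Hh^{n-1}(\Gamma\cap O\setminus S_{r_2})\le C .
\]
Summing over dyadic $\rho$, and using $\Hh^{n-1}(S)=0$, we get $\Hh^{n-1}(\Gamma\cap O)<\infty$.

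Let $n=2$. Suppose that distinct points $x_j\in S$ converge to $x$. A blowup at $x$ along the scales $|x_j-x|$ is a homogeneous element of $\mathcal E$ with frequency at least $3/2$ at a point $y\ne0$. This is impossible, since its blowup at $y$ depends on one variable. So $S$ is locally finite.

Say $0\in S$. In a punctured disc, Lemma \ref{regular} determines a solution $z$ with $|z|=v$, locally and up to sign. In a complex coordinate, $\tilde z(\zeta)=z(\zeta^2)$ is single-valued, Lipschitz, and either even or odd. It solves an equation $\Delta\tilde z+\tilde B\cdot\nabla\tilde z=0$ with $|\tilde B(\zeta)|=2|\zeta||B(\zeta^2)|\in L^q$, and the origin is removable. Since $q>2$, the similarity principle \cite{Ve} shows that $\partial_\zeta\tilde z$ is the product of a holomorphic function and a nonvanishing H\"older function. Hence, for some integer $m\ge1$ and some $c\neq0$,
\[
\tilde z=\mathrm{Re}(c\zeta^m)+o(|\zeta|^m),\qquad\nabla\tilde z=\nabla\mathrm{Re}(c\zeta^m)+o(|\zeta|^{m-1}).
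\]
So the zero set of $\tilde z$ consists of $2m$ arcs, of class $C^1$ up to the origin, meeting at equal angles. They project to $m$ such arcs. In particular $\Gamma$ has locally finite length.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}]
Take $g\in C_c^\infty(B_1)$ with $g\not\equiv0$ on $\{x_n=0\}$. For small $t>0$ put
\[
z=x_n-tg,\qquad \ell=-\frac{\Delta z}{2|\nabla z|^2},\qquad w_t=z+\ell z^2 .
\]
Then $w_t=x_n$ outside $B_1$, $\nabla w_t=e_n+O(t)$, and
\[
\Delta w_t=z\,(2\ell\Delta z+4\nabla\ell\cdot\nabla z+z\Delta\ell).
\]
So $|\Delta w_t|\le Ct|w_t|\le Ct|\nabla w_t|$ in $B_1$. The zero set of $w_t$ is the graph $\{z=0\}$, whose slope oscillates by at least $ct$.

Choose disjoint closed balls $\bar B_{r_j}(x_j)\subset B_{1/2}$, centred on $\{x_n=0\}$, with $r_j\le c2^{-j}$, whose union is dense in the disc $B_{1/2}\cap\{x_n=0\}$. Let $K$ be the part of the disc which they leave uncovered. For small $c$ we have $\Hh^{n-1}(K)>0$, and the balls accumulate at every point of $K$. Set $t_j=cj^{-2}r_j^\alpha$. Let $w(x)=r_jw_{t_j}((x-x_j)/r_j)$ in the $j$-th ball, and $w=x_n$ elsewhere.

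The function $w$ is Lipschitz and belongs to $W^{2,n}(B_1)$. So $U=(w^+,w^-)$ satisfies (H3), by Rellich's identity. In the $j$-th ball, the bound in (H1) holds with $(V,W)=(Ct_jr_j^{-2},0)$ and with $(V,W)=(0,Ct_jr_j^{-1})$. By \eqref{pq},
\[
\int V^p\le C\sum_j(t_jr_j^{-\alpha})^p<\infty,\qquad\int W^q\le C\sum_j(t_jr_j^{-\alpha})^q<\infty .
\]
For $\alpha'>\alpha$ we have $t_jr_j^{-\alpha'}\to\infty$, which proves the first claim.

If $\alpha=0$ and $n\ge3$, take instead $g=\chi\,x_1\sin\log\log(4/|x|)$, where $\chi\in C_c^\infty(B_1)$ equals $1$ near the origin. Then $\nabla g$ is bounded and $|D^jg|\le C|x|^{1-j}/\log(4/|x|)$ for $j=2,3,4$. The same computation gives
\[
\frac{|\Delta w_t|}{|w_t|}\le\frac{Ct}{|x|^2\log(4/|x|)}\in L^{n/2}(B_1),\qquad|D^2w_t|\le\frac{Ct}{|x|\log(4/|x|)}\in L^n(B_1).
\]
The construction goes through unchanged, and now $\Gamma_U$ has no tangent plane at any $x_j$.
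\end{proof}

\section{An application: optimal partitions for Schr\"odinger operators}

Let $n\ge3$, let $\Omega$ be bounded and connected, and let $\mathcal V\in L^p(\Omega)$ be real, with $p$ as in \eqref{pq}. For a suitable $\alpha$ this includes all finite sums of potentials $c_j|x-x_j|^{-s_j}$ with $s_j<2$. Partitions of $\Omega$ which minimize the sum of the first Dirichlet eigenvalues of $-\Delta+\mathcal V$ are obtained by minimizing
\begin{equation}\label{part}
\sum_{i=1}^h\frac{\int_\Omega(|\nabla u_i|^2+\mathcal Vu_i^2)}{\int_\Omega u_i^2}
\end{equation}
over segregated configurations with $0\not\equiv u_i\in H_0^1(\Omega)$. Minimizers exist by the direct method.

\begin{teo}
Every minimizer of \eqref{part}, normalized by $\|u_i\|_{L^2}=1$, satisfies the conclusions of Theorem \ref{main}.
\end{teo}

\begin{proof}
Let $\lambda_i$ be the $i$-th quotient and $f_i=(\lambda_i-\mathcal V)u_i$. The variations $(u_i-t\eta)^+$ give $-\Delta u_i\le f_i$, so $U$ is bounded.

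In a small ball take a positive solution $\varphi\in C^{0,\alpha}$ of $\Delta\varphi=\mathcal V\varphi$, and set $Z=U/\varphi$. Then $Z$ takes values in the tree formed by the positive coordinate half-axes of $\R^h$. Let $\hat Z$ be the energy minimizing map from $B_r(x)$ into this tree with the boundary values of $Z$. It is bounded, and $\sup_{B_{r/2}}|\nabla\hat Z|^2\le Cr^{-n}\int_{B_r}|\nabla\hat Z|^2$ by \cite{GS}.

Replacing $Z$ by $\hat Z$ changes each denominator in \eqref{part} by $O(r^n)$, and each numerator by $\int_{B_r}\varphi^2(|\nabla\hat Z_i|^2-|\nabla Z_i|^2)$. Minimality gives
\[
\int_{B_r}|\nabla Z|^2\le(1+Cr^\alpha)\int_{B_r}|\nabla\hat Z|^2+Cr^n .
\]
The geodesic midpoint of $Z$ and $\hat Z$ has gradient at most $\frac12(|\nabla Z|+|\nabla\hat Z|)$ and competes with $\hat Z$. Therefore
\[
\int_{B_r}(|\nabla Z|-|\nabla\hat Z|)^2\le2\int_{B_r}(|\nabla Z|^2-|\nabla\hat Z|^2).
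\]
For $s<r$ these estimates give
\[
\int_{B_s}|\nabla Z|^2\le C\big((s/r)^n+r^\alpha\big)\int_{B_r}|\nabla Z|^2+Cr^n .
\]
The usual iteration and Morrey's lemma show that $Z\in C^{0,\beta}$ for every $\beta<1$. So $U$ is continuous and (H2) holds. Variations supported in $\{u_i>0\}$ give (H1).

By Proposition \ref{reduction}, $\nabla U\in L^{p'}_{\rm loc}$. Hence \eqref{part} is differentiable along the variations $U(x+tY(x))$, $Y\in C_c^\infty(\Omega;\R^n)$. The derivative at $t=0$ is $-\Dc_u(Y)$, and it must vanish. Taking $Y$ radial gives (H3).
\end{proof}

\end{document}
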